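\documentclass[11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dimH}{\dim_H}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Products of exact approximation sets without monotonicity or convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Hussain, Li and Schleischitz computed the Hausdorff and packing dimensions of a product of exact approximation sets $E(\psi_i)$ when every $\psi_i$ is non-increasing, is $o(q^{-2})$, and satisfies $\sum q\psi_i(q)<\infty$. We prove that either of the last two conditions is enough by itself, with no monotonicity. Under the convergence condition we obtain a zero--infinity law for the Hausdorff measure of the product. Among non-increasing functions we determine the largest class on which the dimension formulas hold, which answers a question of those authors in that setting.
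\end{abstract}
\maketitle

\section{Exact approximation and Cartesian products}

\subsection{Introduction and the main results}
For an arbitrary function $\psi:\N\to(0,\infty)$ put
\[
W(\psi)=\Big\{x\in[0,1):\Big|x-\frac pq\Big|<\psi(q)\text{ for infinitely many }(p,q)\in\Z\times\N\Big\},
\]
\[
F(\psi)=[0,1)\setminus\bigcup_{0<c<1}W(c\psi),\qquad E(\psi)=W(\psi)\cap F(\psi).
\]
The numbers in $E(\psi)$ are said to have exact approximation order $\psi$. The dimension of $W(\psi)$ is known to be
\[
s(\psi)=\inf\Big\{s\in[0,1]:\sum_q q\psi(q)^s<\infty\Big\},\qquad \inf\emptyset=1;
\]
see \cite{HS}. Following work of Bugeaud \cite{Bu}, Bugeaud and Moreira \cite{BM} proved that $\dimH E(\psi)=\dimH W(\psi)$ when $\psi$ is non-increasing and $o(q^{-2})$. Without monotonicity they showed that $E(\psi)$ is uncountable for a large class of functions $\psi=o(q^{-2})$. For monotonic $\psi$, Hausdorff measures of $E(\psi)$ are studied in \cite{TTWW}, and He, Li and Wang \cite{HLW} treat matrices when the order of $\psi$ exceeds the Dirichlet exponent.

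Wang and Wu \cite{WW} found the dimension of products of the sets $W(\psi_i)$. Guo, Hussain, Li and Schleischitz \cite[Theorem 1.1]{GHLS} then proved that
\begin{align}
\dimH\big(E(\psi_1)\times\dots\times E(\psi_m)\big)&=m-1+\min_{1\le i\le m}\dimH E(\psi_i),\label{H}\\
\dim_P\big(E(\psi_1)\times\dots\times E(\psi_m)\big)&=m,\label{P}
\end{align}
provided that each $\psi_i$ is non-increasing, is $o(q^{-2})$, and satisfies $\sum q\psi_i(q)<\infty$. Hussain, Schleischitz and Ward \cite{HSW} have since obtained analogues in higher dimensions, for power functions and for the larger sets of $\psi$-badly approximable points. Our main result is the following.

\begin{theorem}\label{main}
Suppose that each of $\psi_1,\dots,\psi_m:\N\to(0,\infty)$ satisfies at least one of the following conditions, which may depend on the index:
\begin{enumerate}[\upshape(H1)]
\item $\psi(q)=o(q^{-2})$;
\item $\sum_q q\psi(q)<\infty$;
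\item $\psi$ is non-increasing and $\dimH F(\psi)=1$.
\end{enumerate}
Then $\dimH E(\psi_i)=\dimH W(\psi_i)=s(\psi_i)$ for every $i$, and \eqref{H} and \eqref{P} hold.
\end{theorem}

No monotonicity is assumed in (H1) or (H2). The assertion about a single set extends the theorem of Bugeaud and Moreira, and appears to be new under each of the three conditions. If monotonicity and (H1) are both kept, then dropping (H2) is easy: a factor violating (H2) has dimension one by \cite{BM}, and Marstrand's inequality applies. The work lies in the other cases.

Under (H2) we can also decide what happens at the critical exponent. Write $\varphi$ for Euler's function and, for $\psi$ tending to zero, put
\[
\Psi(q)=\max_{k\ge1}\psi(kq).
\]

\begin{theorem}\label{measure}
Let $\psi_1,\dots,\psi_m$ satisfy {\upshape(H2)} and let $0\le s<1$. Then
\[
\mathcal H^{m-1+s}\big(E(\psi_1)\times\dots\times E(\psi_m)\big)=
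\begin{cases}\infty&\text{if }\sum_q\varphi(q)\Psi_i(q)^s=\infty\text{ for every }i,\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\subsection{On the conditions}
It is asked in \cite[Section 1.2]{GHLS} for the weakest assumptions under which \eqref{H} and \eqref{P} hold. Among non-increasing functions the answer is (H3), and it can be tested one scale at a time.

Let $h(\xi)$ be the \emph{height} of a rational $\xi$, that is, its reduced denominator. For $0<\eps\le1/2$, call a rational $\zeta$ an \emph{$\eps$-gate} if some real $y$ satisfies
\begin{equation}\label{gate}
|y-\zeta|\le\eps h(\zeta)^{-2},\qquad |y-\xi|\ge(1-\eps)\psi(h(\xi))\quad\text{for all rationals $\xi$ with }h(\xi)\ge h(\zeta).
\end{equation}
Let $G_\eps(\psi)$ be the set of $j$ for which there is an $\eps$-gate of height in $[4^j,4^{j+1})$.

\begin{theorem}\label{iff}
For non-increasing $\psi$ the following are equivalent:
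\begin{enumerate}[\upshape(i)]
\item \eqref{H} holds with $\psi_1=\dots=\psi_m=\psi$ for every $m$;
\item $\dimH E(\psi)=\dimH W(\psi)$;
\item $\dimH F(\psi)=1$;
\item $G_\eps(\psi)$ has natural density one for every $\eps$.
\end{enumerate}
If they fail, then $\dimH\big(E(\psi)^m\big)<m-1$ for all large $m$.
\end{theorem}

\begin{theorem}\label{pack}
For non-increasing $\psi_1,\dots,\psi_m$, formula \eqref{P} holds if and only if $\bigcap_iG_\eps(\psi_i)$ has upper density one for every $\eps$.
\end{theorem}

Up to the Hurwitz bound these criteria are explicit.

\begin{corollary}\label{hurwitz}
Let $\psi,\psi_1,\dots,\psi_m$ be non-increasing and at most $(1+o(1))/(\sqrt5q^2)$. Then {\upshape(i)--(iv)} hold if and only if
\[
\sum_{q\le Q}q\psi(q)=o(\log Q),
\]
and \eqref{P} holds if and only if
\[
\liminf_{Q\to\infty}\frac1{\log Q}\sum_{q\le Q}q\big(\psi_1(q)+\dots+\psi_m(q)\big)=0.
\]
\end{corollary}

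\begin{remark}
The constant $1/\sqrt5$ is sharp. Let $C>1/\sqrt5$, let $H_1<H_2<\cdots$ be positive integers, and let $H(q)$ be the least $H_k\ge q$. The function $\psi(q)=C\min\{q^{-2},27/(qH(q))\}$ is non-increasing. Each block $(H_{k-1},H_k]$ contributes at most $27C$ to $\sum q\psi(q)$, so the partial sums can grow as slowly as we wish. Nevertheless $E(\psi)=\emptyset$.

To see this, let $x$ be irrational, with $q_n\le H_k<q_{n+1}$ in the usual continued fraction notation. We claim that some $l\in\{n-2,n-1,n\}$ satisfies $|x-p_l/q_l|<\psi(q_l)/(C\sqrt5)$. If $a_{n-1},a_n,a_{n+1}\le2$, then $q_{n-2}>H_k/27$, and we use Borel's theorem that one of any three consecutive convergents has error less than $1/(\sqrt5q_l^2)$. Otherwise take the last of these $l$ with $a_{l+1}\ge3$. Its error is less than $\min\{1/(3q_l^2),9/(q_lH_k)\}$.
\end{remark}

\begin{remark}
Although the dimension formula does not need (H2), Theorem \ref{measure} does. Let $0<s<1$, and let $\psi_2$ be any non-increasing function with $\sum q\psi_2(q)=\infty$. By Khintchine's theorem, $E(\psi_2)$ lies in an increasing union of compact null sets $K_k$. Choose integers $Q_k\ge2Q_{k-1}$ so large that $K_k$ is covered by at most $2^{-k}/r_k$ intervals of length $r_k=Q_k^{-2/s}$, and put $\psi_1=r_k$ on $(Q_{k-1},Q_k]$. Both series $\sum\varphi(q)\psi_i(q)^s$ diverge. But the natural cover of $W(\psi_1)\times K_N$ has $(1+s)$-dimensional cost $\ll\sum_kQ_k^22^{-k}r_k^s<\infty$. Hence $\mathcal H^{1+s}(E(\psi_1)\times E(\psi_2))=0$.
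\end{remark}

Two points are left open. For non-monotonic functions we give only sufficient conditions. And when a non-increasing $\psi$ violates (H3), we do not decide whether \eqref{H} already fails for $m=2$.

\subsection{Outline of the proof}
Under (H2) we repeatedly move mass from enlarged intervals around rationals into thin annuli, as in the mass transference principle of Beresnevich and Velani \cite{BV}. The coordinates take turns, as in \cite{WW,GHLS}. Discarding obstructed annuli by a count goes back to \cite{GHLS,HLW}. Without monotonicity we obtain the count from the work of Koukoulopoulos and Maynard \cite{KM}.

If (H2) fails, it is enough to show that $\dimH E(\psi)=1$. Under (H1) we realise the order $\psi$ by inserting large partial quotients, as in \cite{Bu,BM}. We cannot aim at a prescribed denominator, so we choose partial quotients at random and take the first denominator within reach at which $\psi$ is large. Under (H3) we cross the scales where $\psi$ is large by copying the behaviour of the point $y$ in \eqref{gate}. We then slide the copy until it touches one of the intervals it has to avoid.

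We use the following notation.
\begin{itemize}
\item $|X|$ is the Lebesgue measure of $X$, and $\alpha,\beta,\xi,\eta,\zeta$ denote rationals.
\item $r_\xi=\Psi(h(\xi))$ and $B_\xi=(\xi-r_\xi,\xi+r_\xi)$. For non-increasing $\psi$ we have $\Psi=\psi$.
\item For a word $u=(a_1,\dots,a_n)$ of partial quotients (\emph{digits}), $q(u)=q_n$ and $I(u)$ is its cylinder. $I_n(x)$ is the cylinder of order $n$ containing $x$.
\end{itemize}

\section{Auxiliary lemmas}

\subsection{Standard facts}
The set $F(\psi)$ contains no rationals, and it is empty if $\psi$ is non-increasing and does not tend to zero. Suppose that $\psi\to0$. Grouping the pairs $(p,q)$ by the value of $p/q$ shows that an irrational $x\in[0,1)$ lies in $W(c\psi)$ if and only if $|x-\xi|<cr_\xi$ for infinitely many $\xi$. Hence such an $x$ lies in $E(\psi)$ if and only if
\begin{equation}\label{crit}
\liminf_{h(\xi)\to\infty}|x-\xi|/r_\xi\ge1\quad\text{and}\quad x\in B_\xi\text{ for infinitely many }\xi.
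\end{equation}

Distinct rationals satisfy $|\alpha-\beta|\ge1/(h(\alpha)h(\beta))$, and we call them \emph{neighbours} if equality holds. On each side of $\alpha$ there is a neighbour whose height lies among any $h(\alpha)$ given consecutive positive integers.

We use the following properties of continued fractions \cite{Kh}. We have $q_n\ge2^{(n-1)/2}$ and $\frac12q(u)^{-2}\le|I(u)|\le q(u)^{-2}$. For irrational $x$,
\begin{equation}\label{cf}
\frac1{(a_{n+1}+2)q_n^2}<\Big|x-\frac{p_n}{q_n}\Big|<\frac1{q_nq_{n+1}}\le\frac1{a_{n+1}q_n^2},
\end{equation}
and $|x-\xi|\ge1/(2h(\xi)^2)$ if $\xi$ is not a convergent (Legendre). For Lebesgue measure conditioned on $a_1,\dots,a_n$,
\begin{equation}\label{prob}
\mathbb P(a_{n+1}\ge a)=\frac{q_n+q_{n-1}}{aq_n+q_{n-1}}\le\frac2a,\qquad \mathbb P(a_{n+1}=a)\ge\frac1{3a^2}.
\end{equation}
Since $x$ lies between $p_n/q_n$ and $p_{n+1}/q_{n+1}$, which both belong to the closure of $I_n(x)$,
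\begin{equation}\label{inside}
\text{every point within $1/(2q_{n+2}^2)$ of $x$ is interior to $I_n(x)$.}
\end{equation}

For non-empty Borel sets we have the inequalities of Marstrand and Tricot \cite{Ma,Tr},
\begin{equation}\label{MT}
\dimH X+\dimH Y\le\dimH(X\times Y)\le\dim_PX+\dimH Y.
\end{equation}
We also use the mass distribution principle \cite[Chapter 2]{Fa}. If $\mu$ is a probability measure on $X$ and the lower (respectively upper) limit of $\log\mu(B(x,r))/\log r$ as $r\to0$ is at least $t$ almost everywhere, then $\dimH X\ge t$ (respectively $\dim_PX\ge t$). If $\mu(C)\le\gamma\ell^t$ for all small cubes $C$ of side $\ell$, then $\mathcal H^t(X)\gg1/\gamma$.

Finally, the Duffin--Schaeffer theorem \cite[Theorem 1]{KM} states that if $\rho:\N\to[0,\infty)$ and $\sum\varphi(q)\rho(q)=\infty$, then almost every $x$ satisfies $|x-\xi|\le\rho(h(\xi))$ for infinitely many $\xi$.

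\subsection{Selection of rationals}\label{select}
In this subsection $\psi$ satisfies (H2). After changing finitely many values we may assume that $q\Psi(q)\le1/2$ for all $q$. Since $\sum_{q\mid n}\varphi(q)=n$, we have $\sum\varphi(q)\Psi(q)^s\le\sum n\psi(n)^s$. In particular $\sum\varphi(q)\Psi(q)<\infty$. Since also $\psi\le\Psi\le1/q$ and $q/\varphi(q)=q^{o(1)}$, the series $\sum\varphi(q)\Psi(q)^s$ and $\sum q\Psi(q)^s$ both have exponent of convergence $s(\psi)$.

For $q\ge2$ let $\cA_q$ be the union of the disjoint intervals $B_\xi$ with $\xi\in(0,1)$ and $h(\xi)=q$, so that $|\cA_q|=2\varphi(q)\Psi(q)$. For $q\ne q'$ put
\[
\Delta=\operatorname{lcm}(q,q')\max\{\Psi(q),\Psi(q')\},\qquad
P=\prod_{p>\Delta}\Big(1+\frac1p\Big),\qquad L_t=\sum_{p\ge t}\frac1p,
\]
where $p$ runs over the primes dividing $qq'/\gcd(q,q')^2$. Pollington and Vaughan \cite{PV} (see \cite[Lemma 5.3]{KM}) proved that
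\begin{equation}\label{PV}
|\cA_q\cap\cA_{q'}|\ll P\,|\cA_q||\cA_{q'}|\ll q\Psi(q)\,q'\Psi(q').
\end{equation}
By \cite[Proposition 5.4]{KM}, every finitely supported $\Psi\ge0$ with $q\Psi(q)\le1/2$ and $1\le\sum\varphi(q)\Psi(q)\le2$ satisfies
\begin{equation}\label{KM}
\sum_{(q,q'):\ \Delta\le t,\ L_t\ge10}\varphi(q)\Psi(q)\varphi(q')\Psi(q')\ll\frac1t\qquad(t\ge1).
\end{equation}
The implied constants are absolute.

\begin{lemma}\label{overlap}
If $\cQ\subset\{2,3,\dots\}$ and $S=\sum_{q\in\cQ}\varphi(q)\Psi(q)\le1/2$, then $\sum_{q\ne q'\in\cQ}|\cA_q\cap\cA_{q'}|\ll S^{3/2}$.
\end{lemma}

\begin{proof}
We may assume that $\cQ$ is finite and non-empty. Restrict $\Psi$ to $\cQ$ and give it the value $1/(2p)$ at three large primes $p$. Then \eqref{KM} applies, so it holds for the sum over pairs in $\cQ$.

Put $t_j=2^jS^{-2}$. For a given pair, let $j\ge0$ be least with $L_{t_j}<10$. By Mertens' theorem $P\ll\log t_j$, and $P\ll1$ if $j\ge1$ and $\Delta>t_{j-1}$. If $j\ge1$ and $\Delta\le t_{j-1}$, the pair occurs in \eqref{KM} with $t=t_{j-1}$. By \eqref{PV} our sum is therefore
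\[
\ll S^2\log t_0+\sum_{j\ge1}\frac{\log t_j}{t_{j-1}}\ll S^2\log(1/S).\qedhere
\]
\end{proof}

Fix $0<c<1$ and let $U_\xi=\{x:cr_\xi<|x-\xi|<r_\xi\}$. Given radii $\rho(q)$, let $B_\xi^+$ be the closed interval with centre $\xi$ and radius $\rho(h(\xi))$. Call $\xi$ \emph{clear} if the intervals $B_\eta$ with $\eta\ne\xi$ and $r_\eta\le\rho(h(\xi))$ cover at most half of $U_\xi$.

\begin{lemma}[Selection lemma]\label{clear}
Let $0\le s<1$, $\eps>0$ and $\sum\varphi(q)\Psi(q)^s=\infty$. There are an infinite set $\cQ$ and radii $\rho(q)\to0$, with $\Psi(q)\le\rho(q)\le\eps\Psi(q)^s$ for $q\in\cQ$, such that almost every $x\in(0,1)$ lies in $B^+_\xi$ for infinitely many clear $\xi$ with $h(\xi)\in\cQ$.
\end{lemma}

\begin{proof}
We use only $q$ with $\rho(q)<\Psi(1)$. Let $\Omega(q)$ be the sum of $|\cA_q\cap\cA_{q'}|$ over all $q'\ne q$ with $\Psi(q')\le\rho(q)$. At most $\Omega(q)/((1-c)\Psi(q))$ rationals of height $q$ in $(0,1)$ are not clear. By the Duffin--Schaeffer theorem and the Borel--Cantelli lemma, it suffices to arrange that
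\begin{equation}\label{two}
\sum_{q\in\cQ}\varphi(q)\rho(q)=\infty,\qquad \sum_{q\in\cQ}\rho(q)\frac{\Omega(q)}{\Psi(q)}<\infty.
\end{equation}

Suppose first that $s(\psi)<1$, and fix $\sigma\in(s(\psi),1)$. Put $\rho(q)=\min\{\eps\Psi(q)^s,1/\varphi(q)\}$, which is at least $\Psi(q)$ for large $q$. The series $\sum\varphi(q)\rho(q)$ diverges and its terms are at most $1$. By \eqref{PV},
\[
\frac{\Omega(q)}{\Psi(q)}\ll q\rho(q)^{1-\sigma}\sum_{q'}q'\Psi(q')^\sigma=o(\varphi(q)).
\]
Take for $\cQ$ a union of disjoint blocks of large integers, each contributing between $1$ and $2$ to $\sum\varphi\rho$, with $\Omega/\Psi\le2^{-l}\varphi$ on the $l$th block. Then \eqref{two} holds.

Now let $s(\psi)=1$. Put $\theta=(1-s)/4$ and $S(t)=\sum_{\Psi(q)\le t}\varphi(q)\Psi(q)$, so that $S(t)\to0$ as $t\to0$. The function $S(t)t^{-\theta}$ is unbounded near $0$, since otherwise $\sum\varphi(q)\Psi(q)^{1-\theta/2}$ would converge. It is bounded on each half-line $[t_0,\infty)$ with $t_0>0$. Choosing points where it is at least half its supremum on such a half-line, we find arbitrarily small $t$ with
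\[
S(t)\ge t^\theta,\qquad S(u)\le2S(t)(u/t)^\theta\quad\text{for all }u\ge t.
\]
Take a rapidly decreasing sequence $t_l$ of such numbers, with $S_l=S(t_l)\le2^{-l}$. Take disjoint finite sets $\cQ_l\subset\{\Psi\le t_l\}$ with $\sum_{\cQ_l}\varphi\Psi\ge S_l/2$. Let $\cQ=\bigcup\cQ_l$, and put $\rho=\Psi/S_l$ on $\cQ_l$. Then $\Psi\le\rho\le\Psi^{1-\theta}\le\eps\Psi^s$ if $t_1$ is small, and the first series in \eqref{two} diverges.

All denominators occurring in $\Omega(q)$ for $q\in\cQ_l$ satisfy $\Psi\le t_l/S_l$, and $S(t_l/S_l)\le2S_l^{3/4}$. By Lemma \ref{overlap}, $\cQ_l$ contributes $\ll S_l^{-1}S_l^{9/8}\le2^{-l/8}$ to the second series.
\end{proof}

\subsection{Scales without gates}
For the rest of this section $\psi$ is non-increasing. Taking $\xi=\zeta$ in \eqref{gate} gives $\psi(h(\zeta))\le2\eps h(\zeta)^{-2}$. Hence
\begin{equation}\label{safe}
j-1\in G_\eps(\psi)\quad\Longrightarrow\quad\psi(4^j)\le32\eps\,16^{-j}.
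\end{equation}

\begin{lemma}\label{cover}
Let $b(n)=\#(\{1,\dots,n\}\setminus G_\eps(\psi))$. There is $\omega>0$, depending only on $\eps$, such that $F(\psi)$ is an increasing union of sets $F_N$, each covered for every $n$ by $O_{N,\eps}(16^ne^{-\omega b(n)})$ intervals of length $16^{-n}$.
\end{lemma}

\begin{proof}
Let $F_N$ consist of those $y\in F(\psi)$ with $|y-\xi|\ge(1-\eps)\psi(h(\xi))$ whenever $h(\xi)\ge4^N$. Put $a=\lceil2/\eps\rceil$. Let $H_j$ be the set of irrational $x\in(0,1)$ such that $4^j\le q_k<4^{j+1}$ and $a_{k+1}=a$ for some $k$. If $N\le j\le n$ and some $y\in F_N$ is within $(\eps/32)16^{-n}$ of such an $x$, then $p_k/q_k$ is an $\eps$-gate. So the $(\eps/32)16^{-n}$-neighbourhood of $F_N$ misses $H_j$ for all $j$ in $J=\{N,\dots,n\}\setminus G_\eps(\psi)$. It therefore suffices to prove
\begin{equation}\label{avoid}
\Big|(0,1)\setminus\bigcup_{j\in J}H_j\Big|\le e^{-\omega\#J}.
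\end{equation}

Reveal the digits of a Lebesgue-random $x$ in a sequence of trials. In each trial, let $j$ be the least element of $J$ for which $4^j$ exceeds the current denominator. Reveal digits up to the first $q_k\ge4^j$, and then reveal $a_{k+1}$. The trial succeeds if $q_k<4^{j+1}$ and $a_{k+1}=a$, in which case $x\in H_j$. We stop when there is no such $j$.

Given the preceding digits, the least possible value of $q_k$ that is at least $4^j$ is less than $2\cdot4^j$. So \eqref{prob} shows that $q_k\ge t4^j$ has conditional probability at most $2/t$. Consequently, whatever the past, the trial succeeds with probability at least $1/(6a^2)$, and $Z=q_{k+1}/4^j$ satisfies $\mathbb P(Z\ge t)\ll t^{-1/2}$. The trial uses up at most $X=1+\log_4Z$ elements of $J$. For small $\omega=\omega(\eps)$, the conditional expectation of $e^{\omega X}\mathbf 1_{\rm failure}$ is thus at most $1$. The sum of $X$ over all trials is at least $\#J$, and \eqref{avoid} follows by iterating the conditional bound.
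\end{proof}

\subsection{Links}
Let $A\ge100$ be an integer and $\delta=1/A$. We say that $\alpha\to\beta$ is an \emph{$A$-link} if
\[
0<|\alpha-\beta|\le\delta h(\alpha)^{-2}\qquad\text{and}\qquad
\min_{h(\alpha)\le h(\xi)<h(\beta)}\frac{|\beta-\xi|}{\psi(h(\xi))}\ge1-9\delta.
\]
The first condition forces $h(\beta)\ge Ah(\alpha)$. The link is \emph{sharp} if the minimum is at most $1-5\delta$.

\begin{lemma}\label{chain}
Let $\alpha_n\to\alpha_{n+1}$ be $A_n$-links, where $\alpha_1\in(0,1)$ and $A_n$ is non-decreasing and unbounded. Suppose that $\psi\to0$ and that infinitely many of the links are sharp. Then $x=\lim\alpha_n$ lies in $E(\psi)$, and $|x-\alpha_n|\le2A_n^{-1}h(\alpha_n)^{-2}$.
\end{lemma}

\begin{proof}
The last bound follows by summing a geometric series. If $h(\xi)<h(\alpha_{n+1})$, then $|\alpha_{n+1}-\xi|\ge h(\alpha_{n+1})^{-2}$. So $|x-\xi|/|\alpha_{n+1}-\xi|$ differs from $1$ by at most $2/A_n$. Thus $x$ is irrational and satisfies \eqref{crit}, because $(1+2\delta)(1-5\delta)<1$.
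\end{proof}

\begin{lemma}[Branching]\label{branch}
Let $h(\alpha)=q$, $k\ge Aq$ and $\psi(q)\le(2k)^{-2}$. There are at least $c_0(k/(Aq))^2$ $A$-links $\alpha\to\beta$ with $(1+\delta)k\le h(\beta)\le(1+2\delta)k$, where $c_0>0$ is absolute.
\end{lemma}

\begin{proof}
Write $\alpha=p/q$, fix a neighbour $p'/q'$, and put $X=\delta k/q\ge1$. For each positive integer $v\le X$, at least $\varphi(v)$ integers $u$ coprime to $v$ place $uq+vq'$ in the required range. The fractions $\beta=(up+vp')/(uq+vq')$ are reduced and distinct, and $|\beta-\alpha|=v/(qh(\beta))\le\delta q^{-2}$. If $q\le h(\xi)<h(\beta)$, then $|\beta-\xi|\ge(2k)^{-2}\ge\psi(h(\xi))$. Finally, $\sum_{v\le X}\varphi(v)\gg X^2$.
\end{proof}

\begin{lemma}[Bridging]\label{bridge}
Let $\zeta$ be a $(\delta/5)$-gate of height $k$, and let $\alpha$ have height $q\in[(1+\delta)k,(1+2\delta)k]$. Let $R\ge q$ be an integer with $\psi(R)\le(2AR)^{-2}$. Then there is an $A$-link $\alpha\to\beta$ with $R<h(\beta)\le2AR$. It can be chosen sharp if some integer $Q$ satisfies
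\begin{equation}\label{Q}
4Aq\le Q\le R,\qquad Q\psi(Q)\ge4/(AR).
\end{equation}
\end{lemma}

\begin{proof}
Put $c=1-7\delta$ and $D=AR$.

\emph{Step 1: copying.} Write $\alpha=p/q$ and $\zeta=l/k$. Complete these to matrices $\left(\begin{smallmatrix}p&p'\\q&q'\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}l&l'\\k&k'\end{smallmatrix}\right)$ in $SL_2(\Z)$, with $0\le q'<q$ and $0\le k'<k$. Let $g$ be the first matrix times the inverse of the second, acting as a M\"obius map, and let $f(t)=bt+d$ be its denominator. Then $g\zeta=\alpha$, $f(\zeta)=q/k$ and $|b|=|qk'-q'k|<qk$. Hence $1\le f\le1+3\delta$ on the interval $U$ with centre $\zeta$ and radius $\delta/(2k^2)$. On $U$ we have
\[
h(g\xi)=f(\xi)h(\xi)\ge h(\xi),\qquad |gt-gt'|=\frac{|t-t'|}{f(t)f(t')}.
\]

Let $y$ be as in \eqref{gate}, and put $y'=gy$. Then $|y'-\alpha|\le\delta/(5k^2)\le\delta/(4q^2)$, and $g(U)$ contains every point within $2|y'-\alpha|$ of $\alpha$. We claim that
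\begin{equation}\label{copy}
|y'-\xi|\ge c\,\psi(h(\xi))\qquad\text{whenever }h(\xi)\ge q.
\end{equation}
Every rational in $U$ has height at least $k$. So for $\xi\in g(U)$, in particular for $\xi=\alpha$, the claim follows from \eqref{gate}, the monotonicity of $\psi$ and $(1-\delta/5)(1+3\delta)^{-2}\ge c$. For other $\xi$ we have $|y'-\xi|\ge|y'-\alpha|\ge c\psi(q)\ge c\psi(h(\xi))$.

\emph{Step 2: sliding.} Let $\cN$ be the set of $\xi$ with $q\le h(\xi)\le R$ and $c\,h(\xi)\psi(h(\xi))>1/D$. If sharpness is not required, put $z=y'$. Otherwise take a neighbour $\xi^*$ of $\alpha$ with $Q-q<h(\xi^*)\le Q$. By \eqref{Q}, $\xi^*\in\cN$ and $|\xi^*-\alpha|\le\delta/(2q^2)$. The continuous function $t\mapsto\min_{\xi\in\cN}|t-\xi|/\psi(h(\xi))$ is at least $c$ at $y'$ and vanishes at $\xi^*$. Choose $z$ between these two points where it equals $c$. In both cases
\[
|z-\alpha|\le\delta/(2q^2),\qquad |z-\xi|\ge c\psi(h(\xi))\quad(\xi\in\cN).
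\]

\emph{Step 3: rounding.} By Dirichlet's theorem there is $\xi_0$ of height $k_0\le D$ with $|z-\xi_0|\le1/(k_0D)$. This inequality shows that $\xi_0\notin\cN$. If $k_0>R$, put $\beta=\xi_0$. Otherwise let $\beta$ be a neighbour of $\xi_0$, on the same side as $z$ (either side if $z=\xi_0$), with $D\le h(\beta)<D+k_0$. In both cases $R<h(\beta)\le(1+\delta)D$, and $\beta$ is within $1/(k_0D)$ of both $z$ and $\xi_0$. If $\xi\ne\xi_0$ and $h(\xi)\le R$, then $|\xi-\xi_0|\ge A/(k_0D)$, and therefore
\begin{equation}\label{round}
|\beta-z|\le2\delta|z-\xi|.
\end{equation}

We check that $\alpha\to\beta$ is a link. If $\alpha\ne\xi_0$, then \eqref{round} gives $|\beta-\alpha|\le\delta q^{-2}$. If $\alpha=\xi_0$, then $|\beta-\alpha|\le1/(qD)\le\delta q^{-2}$. Now let $q\le h(\xi)<h(\beta)$.
\begin{itemize}
\item If $\xi\in\cN$, then \eqref{round} gives $|\beta-\xi|\ge(1-2\delta)c\psi(h(\xi))$.
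\item If $\xi\notin\cN$ and $h(\xi)\le R$, then $|\beta-\xi|\ge1/((1+\delta)Dh(\xi))\ge c\psi(h(\xi))/(1+\delta)$.
\item If $h(\xi)>R$, then $|\beta-\xi|\ge(2AR)^{-2}\ge\psi(h(\xi))$.
\end{itemize}
Each bound is at least $(1-9\delta)\psi(h(\xi))$. In the sharp case, the $\xi$ attaining the minimum in Step 2 satisfies $|\beta-\xi|\le(1+2\delta)c\psi(h(\xi))\le(1-5\delta)\psi(h(\xi))$.
\end{proof}

\section{Cantor subsets}

\subsection{Under (H2)}\label{c2}
Let $\psi$ be as in Section \ref{select}, with $\sum\varphi(q)\Psi(q)^s=\infty$ and $0\le s<1$. A \emph{stage} is a triple $(\mu,V,N)$, where $V\subset(0,1)$ is open, $N\in\N$, and $\mu$ is a probability measure on $V$ with bounded density such that $\mu(B_\eta)=0$ whenever $h(\eta)>N$. Stages exist, because $\sum|\cA_q|<\infty$: take $V=(0,1)$, a large $N$, and normalised Lebesgue measure on $V\setminus\bigcup_{q>N}\cA_q$.

\begin{lemma}\label{transfer}
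Given a stage $(\mu,V,N)$ and $c,\eps\in(0,1)$, there is a stage $(\mu',V',N')$ with $\overline{V'}\subset V$ and $N'>N$ such that:
\begin{enumerate}[\upshape(a)]
\item every $x\in V'$ lies in some $B_\xi$ with $N<h(\xi)\le N'$, and satisfies $|x-\eta|>cr_\eta$ whenever $N<h(\eta)\le N'$;
\item $\mu'(I)\le(1+\eps)\mu(I)+\eps|I|^s$ for every interval $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ bound the density of $\mu$. Apply Lemma \ref{clear} with $\eps'=\eps(1-c)/(8\Lambda)$ in place of $\eps$. Call a clear $\xi$ with $h(\xi)\in\cQ$ \emph{usable} if $h(\xi)>N$, $B_\xi^+\subset V$, and $B_\xi^+$ meets no $B_\eta$ with $h(\eta)>N$ and $r_\eta>\rho(h(\xi))$.

For $\mu$-almost every $x\in V$, the point $x$ has positive distance from each $B_\eta$ with $h(\eta)>N$, and $|x-\eta|<3r_\eta$ holds for only finitely many $\eta$. If $B_\xi^+$ contains $x$ and meets an interval $B_\eta$ with $r_\eta>\rho(h(\xi))$, then $|x-\eta|<3r_\eta$. So all but finitely many of the rationals that Lemma \ref{clear} supplies for $x$ are usable. By Vitali's covering theorem there is a finite set $\Xi$ of usable rationals whose intervals $B^+_\xi$ are disjoint and have total $\mu$-measure at least $1/(1+\eps)$.

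For $\xi\in\Xi$, let $K_\xi$ be what remains of $U_\xi$ after removing all $B_\eta$ with $\eta\ne\xi$ and $h(\eta)>N$. Since $\xi$ is clear and usable, $|K_\xi|\ge(1-c)r_\xi$. Spread the mass $\mu(B_\xi^+)$ uniformly over $K_\xi$ for each $\xi\in\Xi$, and normalise to obtain $\mu'$. Put $N'=\max_\Xi h(\xi)$. Let $V'$ be the set of $x\in\bigcup_\Xi U_\xi$ such that $|x-\eta|>cr_\eta$ whenever $N<h(\eta)\le N'$. This is a stage, $\overline{V'}\subset\bigcup_\Xi B_\xi^+\subset V$, and (a) holds.

Before normalising, the intervals $B^+_\xi$ contained in $I$ contribute at most $\mu(I)$ to the mass of $I$. At most two others meet $I$, and each contributes at most
\[
2\Lambda\eps'r_\xi^s\min\Big\{1,\frac{|I|}{(1-c)r_\xi}\Big\}\le\frac{2\Lambda\eps'}{1-c}|I|^s=\frac\eps4|I|^s.
\]
The normalising factor is at most $1+\eps\le2$, which proves (b).
\end{proof}

Now suppose that $\psi_1,\dots,\psi_m$ all satisfy these assumptions, and fix $\gamma\in(0,1)$. Start from a stage for each $\psi_i$. At step $n\ge1$, let $\Lambda_n\ge1$ bound the densities of the $m$ current measures. Apply Lemma \ref{transfer} in the coordinate $i\equiv n\pmod m$, with
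\[
c=1-2^{-n},\qquad \eps=\gamma2^{-n}\Lambda_n^{1-m},
\]
and leave the other coordinates unchanged. Let $\nu_n$ be the product of the $m$ measures after step $n$.

In coordinate $i$ the nested sets $V$ have a compact intersection $\mathcal E_i$. By (a), each of its points satisfies \eqref{crit}. Each is irrational, because $q\Psi_i(q)\to0$ implies that a rational lies in only finitely many $B_\xi$. Hence $\mathcal E_i\subset E(\psi_i)$.

\subsection{Under (H1), when (H2) fails}\label{c1}
Here $\Psi(q)=o(q^{-2})$ and $\sum q\Psi(q)=\infty$. Fix $0<\eps<1/100$, and call $q$ \emph{major} if $\Psi(q)\ge q^{-2-2\eps}$. Call a word $v$ \emph{ripe} if it has an extension $w$, possibly $v$ itself, such that $q(w)$ is major and $q(w)\le q(v)^{1+\eps}$.

\begin{lemma}\label{ripe}
Almost every $x$ has infinitely many ripe prefixes.
\end{lemma}

\begin{proof}
The non-major $q$ make a finite contribution to $\sum q\Psi(q)$, so $\sum_{q\text{ major}}1/q=\infty$. Apply the Duffin--Schaeffer theorem with $\rho(q)=1/(q\varphi(q))$ for major $q$ and $\rho(q)=0$ otherwise. For almost every $x$ we obtain infinitely many $\xi$ of major height $h$ with $|x-\xi|\le h^{-2+o(1)}$. Also $\log q_{n+1}\sim\log q_n$ for almost every $x$, by \eqref{prob} and the Borel--Cantelli lemma.

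Given such a $\xi$, let $n$ be least with $q_n^{1+\eps}\ge h$. Then $q_{n+2}=h^{1/(1+\eps)+o(1)}$. For large $h$, \eqref{inside} shows that $\xi$ is interior to $I_n(x)$. Its expansion therefore extends $(a_1,\dots,a_n)$, and this word is ripe.
\end{proof}

Choose an integer $M\ge3$ with $(1-2/M)^{-2}\le2^\eps$. Choose an initial word $u_0$ such that $q^\eps\ge M$ and $q^2\Psi(q)\le1/(M+2)$ for all $q\ge q(u_0)$. To \emph{draw a digit $\le K$} after a word $u$ means to append a random $a\le K$, with probability proportional to $|I(ua)|$. By \eqref{prob}, this probability is at most $(1-2/K)^{-1}|I(ua)|/|I(u)|$. Starting from $u_0$, repeat the following cycle, where $u$ is the word at the start of the cycle.
\begin{enumerate}
\item \emph{Rest.} Draw digits $\le M$ until the denominator exceeds $q(u)^2$.
\item \emph{Search.} While the current word $v$ is not ripe, draw a digit $\le q(v)^\eps$.
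\item \emph{Strike.} Extend the ripe word $v$ to a shortest $w$ as in the definition, chosen by a fixed rule. Then append $a=\lceil1/(q(w)^2\Psi(q(w)))\rceil$.
\end{enumerate}
During a search the product of the factors $(1-2q(v)^{-\eps})^{-1}$ is uniformly bounded, since denominators grow exponentially. So Lemma \ref{ripe} shows that every search ends almost surely. Let $\mu$ be the law of the resulting number $x$.

We check that $x\in E(\psi)$. In a rest, $a_{n+1}\le M$, so $|x-p_n/q_n|>\Psi(q_n)$ by \eqref{cf}. In a search, and between $v$ and $w$ in a strike, $q_n$ is not major and $a_{n+1}\le q_n^\eps$. For a strike this follows from the minimality of $w$ and from $q(w)/q(v)\le q(v)^\eps$. In these cases $|x-p_n/q_n|>q_n^{-2-2\eps}>\Psi(q_n)$. At $q_n=q(w)$, \eqref{cf} gives
\[
\frac{\Psi(q_n)}{1+3q_n^2\Psi(q_n)}<\Big|x-\frac{p_n}{q_n}\Big|<\Psi(q_n).
\]
Legendre's theorem deals with all other rationals, so \eqref{crit} holds.

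\subsection{For non-increasing functions}\label{c3}
For an integer $A\ge100$ put
\[
T_A(\psi)=\big\{j\ge1:\ \psi(4^j)\le16^{-j-2A}\text{ and }j+A\in G_{1/(5A)}(\psi)\big\}.
\]
With $\eps=16^{-2A}/32$, \eqref{safe} gives
\begin{equation}\label{GT}
j-1\in G_\eps(\psi)\ \text{ and }\ j+A\in G_\eps(\psi)\quad\Longrightarrow\quad j\in T_A(\psi).
\end{equation}
A \emph{schedule} for $\psi$ consists of integers $100\le A_1\le A_2\le\cdots$ tending to infinity and indices $j_n\in T_{A_n}(\psi)$, subject to two requirements. First, $j_{n+1}\ge l_n:=j_n+A_n+2$ for all $n$. Second, for infinitely many $n$ there is an integer $Q$ with
\begin{equation}\label{sharp}
4A_n4^{l_n}\le Q\le4^{j_{n+1}},\qquad Q\psi(Q)\ge\frac4{A_n4^{j_{n+1}}}.
\end{equation}

Given a schedule, we build a tree of links with root $1/(4^{j_1}+1)$. At the start of round $n$, each current vertex $\alpha$ satisfies $4^{j_n}<h(\alpha)\le2A_n4^{j_n}$. Fix a $1/(5A_n)$-gate of height $k_n\in[4^{j_n+A_n},4^{j_n+A_n+1})$.
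\begin{enumerate}
\item \emph{Branch.} We have $k_n\ge A_nh(\alpha)$ and $\psi(h(\alpha))\le(2k_n)^{-2}$. Using Lemma \ref{branch}, choose $A_n$-links from $\alpha$ to exactly $N_n=\lceil c_016^{A_n}/(4A_n^4)\rceil$ rationals $\alpha'$ with heights in $[(1+1/A_n)k_n,(1+2/A_n)k_n]$.
\item \emph{Bridge.} Put $R=4^{j_{n+1}}$. Then $h(\alpha')\le4^{l_n}\le R$ and $\psi(R)\le(2A_nR)^{-2}$. Using Lemma \ref{bridge}, choose one $A_n$-link from each $\alpha'$ to a rational of height in $(R,2A_nR]$. Make it sharp when \eqref{sharp} is available. The endpoints of these links start round $n+1$.
\end{enumerate}
By Lemma \ref{chain}, every infinite branch converges to a point of $E(\psi)$.

\section{Mass distribution}

We now estimate the measures carried by the three constructions.

\begin{proposition}\label{p2}
If $0\le s<1$ and every $\psi_i$ satisfies {\upshape(H2)} and $\sum\varphi(q)\Psi_i(q)^s=\infty$, then $\mathcal H^{m-1+s}(\prod_iE(\psi_i))=\infty$.
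\end{proposition}

\begin{proof}
We use the notation of Section \ref{c2}. For an open cube $C$ of side $\ell$, Lemma \ref{transfer}(b) and the bound $\Lambda_n$ in the other coordinates give
\[
\nu_n(C)\le(1+2^{-n})\nu_{n-1}(C)+\gamma2^{-n}\ell^{m-1+s}.
\]
Hence $\nu_n(C)\le3(\Lambda_1^m\ell^m+\gamma\ell^{m-1+s})$ for all $n$. A weak limit $\nu$ of a subsequence is a probability measure on $\prod_i\mathcal E_i$ with the same bound. Thus $\nu(C)\le4\gamma\ell^{m-1+s}$ for small $\ell$, and $\mathcal H^{m-1+s}(\prod_iE(\psi_i))\gg1/\gamma$. Let $\gamma\to0$.
\end{proof}

\begin{proposition}\label{p1}
If $\psi$ satisfies {\upshape(H1)} but not {\upshape(H2)}, then $\dimH E(\psi)=1$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{c1}. The last digit of a strike is at most $\lceil q(w)^{2\eps}\rceil$. Hence $q_{n+1}\le q_n^{1+3\eps}$ at every step, and $q(wa)\le q(v)^{1+5\eps}$ in each strike.

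Follow the ratio $\mu(I_n(x))/|I_n(x)|$ as $n$ grows. Each drawn digit multiplies it by at most $(1-2/M)^{-1}$, so the draws together contribute at most $2^{\eps n/2}\le2q_n^\eps$. A strike from $v$, complete or not, multiplies it by at most
\[
|I(v)|/|I(wa)|\le2q(v)^{10\eps}\le q(v)^{11\eps}.
\]
Because of the rests, $q(v)$ is at least squared from one strike to the next. So the strikes together contribute at most $q_n^{22\eps}$. Therefore $\mu(I_n(x))\ll q_n^{-2+23\eps}$.

If $1/(2q_{n+3}^2)\le r<1/(2q_{n+2}^2)$, then \eqref{inside} gives
\[
\mu(B(x,r))\le\mu(I_n(x))\ll r^{(1-12\eps)/(1+3\eps)^3}.
\]
The exponent tends to $1$ as $\eps\to0$.
\end{proof}

For the tree of Section \ref{c3}, divide the mass equally at each branching. Distinct rationals $\alpha'$ of round $n$ are at least $k_n^{-2}/4$ apart. By Lemma \ref{chain}, all descendants and limit points of $\alpha'$ are within $k_n^{-2}/50$ of it. It follows by induction that different paths give different $\alpha'$. It also follows that an interval of length at most $16^{-l_n}<k_n^{-2}/16$ meets the limit points of at most one of them. We obtain a probability measure $\mu$ on $E(\psi)$ with
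\begin{equation}\label{mass}
\mu(I)\le(N_1\cdots N_n)^{-1}=16^{-(1-o(1))(A_1+\dots+A_n)}\qquad\text{whenever }|I|\le16^{-l_n}.
\end{equation}

\begin{proposition}\label{p3}
Let $\psi$ be non-increasing and not $o(q^{-2})$. If every $G_\eps(\psi)$ has density one, then $\dimH E(\psi)=1$.
\end{proposition}

\begin{proof}
By \eqref{GT}, every $T_A(\psi)$ has density one. Let $A(j)\ge100$ be non-decreasing and tend to infinity so slowly that $A(j)=o(j)$ and the set $T=\{j:j\in T_{A(j)}(\psi)\}$ has density one. Take $j_1\in T$, put $A_n=A(j_n)$, and let $j_{n+1}$ be the least element of $T$ that is at least $l_n$.

There is $\kappa>0$ such that $Q^2\psi(Q)\ge\kappa$ for infinitely many $Q$. Given such a $Q$, choose $n$ with $4^{j_n}\le Q<4^{j_{n+1}}$. Since $\psi(Q)\le16^{-j_n-2A_n}$, we have $Q\ge\sqrt\kappa\,4^{j_n+2A_n}$. Also $Q\psi(Q)\ge\kappa4^{-j_{n+1}}$. So \eqref{sharp} holds when $Q$ is large, and we have a schedule.

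The intervals $[j_i,l_i)$ with $i\le n$ cover $T\cap[j_1,j_{n+1})$. Hence $A_1+\dots+A_n\sim j_{n+1}\sim l_{n+1}$. By \eqref{mass}, $\mu(I)\le|I|^{1-o(1)}$ for $16^{-l_{n+1}}<|I|\le16^{-l_n}$, and the mass distribution principle applies.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{measure}]
The divergence case is Proposition \ref{p2}. Suppose that the series converges for some $i$. Cover each $B_\xi\times[0,1]^{m-1}$, with $B_\xi$ in the $i$th coordinate, by $O(r_\xi^{1-m})$ cubes of side $r_\xi$. Taking the union over $h(\xi)>N$ covers the product, at a cost $\ll\sum_{q>N}\varphi(q)\Psi_i(q)^s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The natural cover gives $\dimH W(\psi_i)\le s(\psi_i)$. So by \eqref{MT} the product has dimension at most $m-1+\min_is(\psi_i)$.

Suppose that $\psi_i$ fails (H2), so that $s(\psi_i)=1$. We claim that $\dimH E(\psi_i)=1$. Under (H1) this is Proposition \ref{p1}. Otherwise $\psi_i$ satisfies (H3) and is not $o(q^{-2})$. By Lemma \ref{cover}, $\dimH F(\psi_i)=1$ forces $b(n)=o(n)$ for every $\eps$. So Proposition \ref{p3} applies.

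Suppose that $m'\ge1$ of the functions satisfy (H2), and let $s_0$ be the least value of $s(\psi_i)$ among them. Apply Theorem \ref{measure} with $s<s_0$, or with $s=0$ if $s_0=0$. It shows that the product of these $m'$ sets has dimension at least $m'-1+s_0$. By \eqref{MT}, each remaining factor adds at least $1$. If $m'=0$, then \eqref{MT} gives dimension $m$ directly. Hence the full product has dimension $m-1+\min_is(\psi_i)$. The case $m=1$ gives $\dimH E(\psi_i)=\dimH W(\psi_i)=s(\psi_i)$, and \eqref{H} follows.

For \eqref{P} we argue as in \cite{GHLS}. Add the function $\psi_{m+1}(q)=e^{-q}$. Then $E(\psi_{m+1})$ has Hausdorff dimension $0$, while the enlarged product has dimension $m$. Now use the upper bound in \eqref{MT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Theorem \ref{main} shows that (iii) implies (i) and (ii).

Assume (ii). If $\dimH W(\psi)<1$, then $F(\psi)$ has full measure. Otherwise its subset $E(\psi)$ has dimension one. So (iii) holds.

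Assume (iv). If $\psi=o(q^{-2})$, then $F(\psi)$ contains all badly approximable numbers in $[0,1)$, and these have dimension one by Jarn\'ik's theorem. Otherwise Proposition \ref{p3} applies. So (iii) holds.

Finally, suppose that (iv) fails. Then for some $\eps,\theta>0$ we have $b(n)\ge\theta n$ for infinitely many $n$. Applying Lemma \ref{cover} along these $n$ in all coordinates gives
\[
\dimH\big(F(\psi)^m\big)\le m\Big(1-\frac{\omega\theta}{\log16}\Big).
\]
This is less than $1$ for $m=1$, and less than $m-1$ for all large $m$. So (iii) and (i) fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pack}]
Suppose that $\bigcap_iG_\eps(\psi_i)$ has upper density less than one. Then the counting functions of Lemma \ref{cover} satisfy $\sum_ib_i(n)\ge\theta n$ for some $\theta>0$ and all large $n$. So $\prod_iF(\psi_i)$ is a countable union of sets of upper box dimension at most $m-\omega\theta/\log16$, and \eqref{P} fails.

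Conversely, assume the density condition. By \eqref{GT}, $T_A=\bigcap_iT_A(\psi_i)$ has upper density one for every $A$. We build a common schedule in blocks, with $A_n=A$ throughout block $A=100,101,\dots$. Given the first index $j\in T_A$ of the block, choose $J\ge A\max\{j,A\}$ with $\#(\{1,\dots,J\}\setminus T_A)\le J/A$. Let each subsequent index be the least element of $T_A$ exceeding its predecessor by at least $A+2$, for as long as it is at most $J$. If $j_n$ is the last index of the block, then
\[
A_1+\dots+A_n\ge\frac A{A+2}\Big(1-\frac2A\Big)J,\qquad l_n\le J+A+2.
\]
Begin the next block at an index $j_{n+1}\in T_{A+1}$ so large that \eqref{sharp} holds for every $\psi_i$, with $Q=4A\cdot4^{l_n}$.

For these terminal values of $n$, \eqref{mass} shows that the product of the $m$ resulting measures gives mass at most $\ell^{m-o(1)}$ to every cube of side $\ell=16^{-l_n}$. Its upper local dimension is therefore at least $m$ everywhere, which proves \eqref{P}.
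\end{proof}

\begin{proof}[Proof of Corollary \ref{hurwitz}]
The sequence $u_j=16^j\psi(4^j)$ is bounded, and $\sum_{q\le4^n}q\psi(q)\asymp\sum_{0\le j\le n}u_j$ by monotonicity. By \eqref{safe}, $j-1\in G_\eps(\psi)$ implies $u_j\le32\eps$. We claim that, conversely, for each $\eps$ there is $\eps'>0$ such that $j\in G_\eps(\psi)$ whenever $j$ is large and $u_j\le\eps'$.

Take $\zeta=4^{-j}$ and $y=[0;4^j,a,1,1,1,\dots]$ with $a=\lceil1/\eps\rceil$. Then $|y-\zeta|\le\eps16^{-j}$. By Legendre's theorem and $1/\sqrt5<1/2$, the second part of \eqref{gate} need only be checked at convergents. There is $n_0=n_0(\eps)$ such that $q_n^2|y-p_n/q_n|\ge(1-\eps/2)/\sqrt5$ for all $n\ge n_0$, which suffices when $j$ is large. For $1\le n<n_0$ we have $q_n\ll_\eps4^j$. So $|y-p_n/q_n|\ge\eps'16^{-j}\ge\psi(q_n)$ for a suitable $\eps'$. This proves the claim.

Thus (iv) is equivalent to $\sum_{j\le n}u_j=o(n)$. In the same way, the condition of Theorem \ref{pack} is equivalent to $\liminf_nn^{-1}\sum_{j\le n}\sum_i16^j\psi_i(4^j)=0$.
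\end{proof}

\end{document}
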